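\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Nh}{N_{\mathrm{head}}}
\newcommand{\Nc}{N_{\mathrm{core}}}
\newcommand{\Nt}{N_{\mathrm{tail}}}

\title{\bfseries A Few Branches at a Time:\\ A Short Proof that Thin Skeletons Give Small Hub Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hub labeling stores at every node of a network its distances to a few hubs, chosen so that any two nodes share a hub on the shortest path between them. Kosowski and Viennot (SODA 2017) gave a randomized labeling whose size is governed by the skeleton dimension $k$ of the network. Their main theorem is a high-probability bound on all hub sets simultaneously, and yields size $O(k\log\log k\log D)$ in a network of diameter $D$.

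We give a short proof of this theorem in its strongest form, for the same labeling and with smaller constants. One induction shows that the number $X$ of hubs selected at a single distance scale on $g$ branches of a shortest-path tree satisfies $\E\,2^X\le(8g)^g$. The theorem follows by dividing the branches into groups and applying the inequalities of H\"older and Markov.
\end{abstract}

\section{Introduction}

Distance queries in road networks can be answered from very little stored information. A standard method is \emph{hub labeling}, due to Cohen et al.~\cite{CHKZ}. Every node $u$ records its distances to a set $S(u)$ of hubs, and $S(u)\cap S(v)$ is required to meet the shortest path from $u$ to $v$. The distance between $u$ and $v$ is then the length of the best route through a common hub. Both space and query time are determined by the sizes of the sets $S(u)$.

To explain why these sets can be small, Kosowski and Viennot~\cite{KV} introduced the \emph{skeleton dimension} $k$. It is the largest width of a shortest-path tree when only the first two thirds of each path from the root are retained. They also proposed a simple labeling: rank the edges at random, and let each pair of nodes use the edge of least rank in the middle sixth of its shortest path. A short calculation shows that a hub set has expected size $O(k\log D)$, where $D$ is the diameter.

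The main work in~\cite{KV} is to bound the \emph{largest} hub set. The obstacle is dependence, since the ranks on one stem of the tree affect the number of hubs on all the branches below it. The original proof separates the hubs into two types and decomposes each layer of the tree into unbranched paths. It counts prefix and suffix minima on these paths by a conditional Chernoff bound. It then controls the conditioning through two balls-into-bins processes, each with its own martingale inequality, and combines the layers through a negative binomial tail estimate. The proof given here needs none of these steps.

\subsection{Results and Organization of the Paper}

We prove Theorem~1 of~\cite{KV}, including its dependence on the individual cuts of each skeleton and its explicit constants (Theorem~\ref{thm:main} below). We also recover the bounds on average and maximum hub set size in Corollaries~1--4 of that paper. No lemma of~\cite{KV} is assumed. Its separate scheme for $\delta$-preserving labels is not considered here.

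Section~\ref{sec:construction} recalls the labeling and sorts the middle subpaths into layers. The proof is in Section~\ref{sec:size} and has two steps. First, within one layer, the number $X$ of hubs on $g$ branches satisfies $\E\,2^X\le(8g)^g$, however the branches overlap (Lemma~\ref{lem:moment}). This estimate charges $O(\log g)$ hubs to each branch, which is too much when $g=k$. Second, we therefore divide the branches of every layer into $s$ groups and allow arbitrary dependence between the groups (Lemma~\ref{lem:tail}). The charge per branch falls to $O(\log(k/s))$, while the deviation term grows from $O(\log n)$ to $O(s\log n)$. Balancing the two gives the theorem.

\subsection{Other Related Work}

\paragraph{Road Networks.}
Bounds on hub sets in terms of highway dimension are due to Abraham et al.~\cite{AFGW}. Blum~\cite{Blum} compares skeleton dimension with this and other parameters. Gupta, Kosowski and Viennot~\cite{GKV} construct $3$-hopsets in graphs of small skeleton dimension. They too cover the subpaths in a range of depths by $k$ branches, but they quote the bound on hub sets from~\cite{KV}. We know of no earlier proof of that bound other than the original one.

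\paragraph{Random Orders.}
From~\cite{KV} we keep the construction, the radii of the layers, the independence of distant layers, and the relation $\log n=O(\log k\log D)$, which we reprove. Exposing ranks in increasing order is a familiar device, used in~\cite{KV} and in the hub labeling algorithm of Angelidakis, Makarychev and Oparin~\cite{AMO}. We use it to obtain a probabilistic recurrence, in the spirit of Karp~\cite{Karp}. On a single path, selecting the minimum of each window is known as winnowing~\cite{SWA}, or as the method of minimizers~\cite{RHHMY}.

\paragraph{Partly Dependent Sums.}
The method of splitting a sum into sums of independent variables, and recombining their exponential moments by convexity, is due to Hoeffding~\cite{Hoeffding} and Janson~\cite{Janson}. What we add is Lemma~\ref{lem:moment}, together with the observation that applying it to groups of branches of the right size gives the full theorem.

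\subsection{Notation and Parameters}

We work in the setting of~\cite[Section~3]{KV}. The network is connected and undirected, with a set $V$ of $n\ge2$ nodes, called \emph{terminals}. It has positive integer edge lengths and unique shortest paths, and $D$ is an integer upper bound on its diameter. Each edge of length $\ell$ is replaced by a path of $12\ell$ unweighted edges. In the resulting graph, let $P_{uv}$ be the shortest path between terminals $u$ and $v$, and let $T_u=\bigcup_{v\in V}P_{uv}$, rooted at $u$. For $v\neq u$, the path $P_{uv}$ has $12t$ edges, where $t$ is an integer and $1\le t\le D$. Theorem~\ref{thm:main} uses only this last property of the trees, so it also holds for the more general tree families allowed in~\cite{KV}.

The \emph{depth} of a node of $T_u$ is the number of edges between it and $u$. The depth of an edge is that of its lower endpoint. A \emph{branch} is a path of $T_u$ starting at the root. Paths are identified with their edge sets.

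A node of depth $r$ belongs to the \emph{skeleton} of $T_u$ if it has a descendant of depth at least $3r/2$. In particular,
\begin{equation}\label{eq:skeleton}
\text{if $|P_{uv}|=12t$, then all nodes of $P_{uv}$ of depth at most $8t$ are in the skeleton of $T_u$.}
\end{equation}
Let $c_r=c_r(u)$ be the number of skeleton nodes of depth $r$. The \emph{skeleton dimension} and its \emph{integrated} version are
\[
k=\max_{u,r}c_r(u),\qquad \hat k(u)=\sum_{r\ge1}\frac{c_r(u)}{r}=O(k\log D).
\]
Inside $O(\cdot)$, every logarithm is understood to be at least $1$.

\section{Hub Labeling using Random Ranks}\label{sec:construction}

\subsection{Construction of the Hub Sets}

Give the edges independent ranks, uniform in $[0,1]$. Almost surely they are distinct. For distinct terminals $u,v$ with $|P_{uv}|=12t$, the \emph{window} $W_{uv}$ consists of the edges of $P_{uv}$ with depth in $(5t,7t]$. We call $t$ the \emph{scale} of the window, and its edge of least rank its \emph{hub}. The hub set $S(u)$ of~\cite{KV} consists of the hubs of all windows $W_{uv}$ with $v\ne u$. Since $W_{uv}=W_{vu}$, the sets $S(u)$ and $S(v)$ share an edge of $P_{uv}$, so the labeling is correct.

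From now on we fix $u$ and consider only the windows $W_{uv}$. For a family $\W$ of windows, $X(\W)$ denotes the number of distinct hubs of its members.

\subsection{Sorting the Windows into Layers}

Put $q=16/15$, $r_0=0$, and $r_i=\lceil15q^i\rceil$ for $i\ge1$. The \emph{layer} $\W_i$ consists of the windows whose scale satisfies $r_i<7t\le r_{i+1}$. A set of branches \emph{covers} a family of windows if each window is contained in one of the branches. Let $l_i=l_i(u)$ be the least number of branches that cover $\W_i$, and let $L=\sum_{i\ge1}l_i$.

A window of $\W_0$ has scale $1$ or $2$. It is determined by its lowest node, which is a skeleton node of depth $7$ or $14$. Thus $X(\W_0)\le c_7+c_{14}$. For the other layers we need four elementary facts.

\begin{lemma}\label{lem:layers}
Let $i\ge1$, and suppose that $\W_i$ is not empty. Then:
\begin{enumerate}
\item[(1)] the scales of any two windows of $\W_i$ differ by a factor of at most $q$;
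\item[(2)] windows of $\W_i$ share no edges with windows of $\W_{i'}$ when $i'\ge i+7$;
\item[(3)] $l_i\le c_r$ for every integer $r\in[r_{i+1},r_{i+2}]$;
\item[(4)] $i\le16\ln D$.
\end{enumerate}
\end{lemma}

\begin{proof}
A window of scale $t$ belongs to $\W_i$ exactly when $15q^i\le7t-1<15q^{i+1}$. Let $W_{uv}$ be such a window.

(1) If $t'$ is another scale in $\W_i$, then $7t'-1<q(7t-1)<7qt-1$.

(2) If $t'$ is a scale in $\W_{i'}$, then $7t'-1>q^6(7t-1)\ge\frac75(7t-1)$. Hence $5t'>7t-1$, that is, $5t'\ge7t$.

(3) Since $q^2<8/7$, we have $8t>15q^{i+2}$, and so $7t\le r\le8t$. By~\eqref{eq:skeleton}, $W_{uv}$ lies on the branch leading to one of the $c_r$ skeleton nodes of depth $r$.

(4) We have $q^i<t\le D$ and $\ln q>1/16$.
\end{proof}

\section{Bounding Hub Set Size}\label{sec:size}

\subsection{An Exponential Moment for One Layer}

\begin{lemma}\label{lem:moment}
If $i\ge1$ and $\W\subseteq\W_i$ is covered by $g\ge1$ branches, then $\E\,2^{X(\W)}\le(8g)^g$.
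\end{lemma}

\begin{proof}
We may assume $\W\neq\emptyset$. Consider a nonempty subfamily $\A\subseteq\W$, and let $U$ be the union of its windows. For $e\in U$, let $\A_e$ consist of the windows of $\A$ that avoid $e$. The edge $e$ of least rank in $U$ is the hub of every window of $\A$ containing it, so $X(\A)=1+X(\A_e)$. This edge is uniform in $U$, and given $e$, the order of the other edges of $U$ is still uniform. Therefore
\[
\E\,2^{X(\A)}=\frac2{|U|}\sum_{e\in U}\E\,2^{X(\A_e)}.
\]
We will define a potential $\Phi$ on subfamilies of $\W$ with $\Phi(\emptyset)=1$, $\Phi(\W)\le(8g)^g$, and
\begin{equation}\label{eq:drift}
\sum_{e\in U}\frac{\Phi(\A_e)}{\Phi(\A)}\le\frac{|U|}2\qquad\text{for all }\A\ne\emptyset.
\end{equation}
Induction on $|\A|$ then gives $\E\,2^{X(\A)}\le\Phi(\A)$, which proves the lemma.

\medskip\noindent\emph{The potential.}
Let $a$ and $b$ be the smallest and largest scales in $\W$, so that $b\le16a/15$ by Lemma~\ref{lem:layers}(1). Divide the depths occupied by $\W$ into three zones:
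\[
\text{the \emph{head} }(5a,5b],\qquad\text{the \emph{core} }(5b,7a],\qquad\text{the \emph{tail} }(7a,7b].
\]
The head has at most $a/3$ depths, the core at least $5a/3$, and the tail at most $a/2$. Every window of $\W$ crosses the whole core.

Let $B_1,\dots,B_g$ cover $\W$. Assign each of their tail edges, once and for all, to one branch containing it. Given $\A$, let $x_j$ be the number of tail edges of $U$ assigned to $B_j$. Call $B_j$ \emph{live} if it contains all the core edges of some window of $\A$. Put
\[
\theta=\frac a{2g},\qquad\Phi(\A)=\prod_{j\,:\,B_j\text{ live}}4\Bigl(1+\frac{x_j}\theta\Bigr).
\]
As $x_j\le a/2=g\theta$, every factor lies between $4$ and $8g$. Thus $\Phi(\W)\le(8g)^g$, and $\Phi(\emptyset)=1$. When windows are removed from $\A$, factors can only shrink or disappear.

\medskip\noindent\emph{Proof of~\eqref{eq:drift}.}
Let $\Nh$, $\Nc$ and $\Nt$ count the edges of $U$ in the three zones. We bound the ratio $\Phi(\A_e)/\Phi(\A)$ according to the zone of $e$.
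\begin{itemize}
\item If $e$ is a head edge, the ratio is at most $1$.
\item If $e$ is a core edge, take a window of $\A$ through $e$, and a branch $B_j$ containing that window. This branch is live for $\A$. It is not live for $\A_e$, since any window whose core edges lie on $B_j$ contains $e$. The ratio is at most $1/4$.
\item Let $e$ be the $y$-th from the top among the $x_j$ tail edges of $U$ assigned to $B_j$. Then $B_j$ is live for $\A$, because the core edges of a window through $e$ are ancestors of $e$. Any window of $\A$ containing an edge of $B_j$ below $e$ also contains $e$, so $x_j$ drops to at most $y-1$. The ratios of these $x_j$ edges therefore sum to at most
\[
\sum_{y=1}^{x_j}\frac{\theta+y-1}{\theta+x_j}\le\frac{\theta x_j+x_j^2/2}{\theta+x_j}\le\frac{\theta+x_j}2.
\]
\end{itemize}
Adding up, and using $\sum_jx_j=\Nt$ and $g\theta=a/2$, the left side of~\eqref{eq:drift} is at most
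\[
\Nh+\frac{\Nc}4+\frac{\Nt+a/2}2=\frac{|U|}2+\frac12\Bigl(\Nh+\frac a2-\frac{\Nc}2\Bigr).
\]
Each head edge of $U$ has a descendant in $U$ at every core depth, and distinct edges of equal depth have no common descendant. So $U$ has at least as many edges at any core depth as at any head depth. Comparing the lengths of the two zones gives $\Nh\le\Nc/5$. Moreover $\Nc\ge5a/3$, as $\A$ contains a window, and so $a/2\le3\Nc/10$. Hence $\Nh+a/2\le\Nc/2$, and~\eqref{eq:drift} follows.
\end{proof}

\subsection{Combining Groups of Branches}

\begin{lemma}\label{lem:tail}
For every integer $s\ge1$, with probability at least $1-n^{-2}$,
\[
|S(u)|\le c_7+c_{14}+14s\log_2n+M,\qquad\text{where}\quad M=\sum_{i\ge1:\ l_i>0}l_i\log_2\bigl(8\lceil l_i/s\rceil\bigr).
\]
\end{lemma}

\begin{proof}
For each nonempty layer $\W_i$ with $i\ge1$, divide $l_i$ covering branches into $s$ groups, possibly empty, of sizes $g_{i,1},\dots,g_{i,s}\le\lceil l_i/s\rceil$. Let $X_{i,j}$ be the number of distinct hubs of those windows of $\W_i$ that lie on a branch of the $j$-th group. Then $|S(u)|\le c_7+c_{14}+Y$, where $Y=\sum_{i,j}X_{i,j}$. Lemma~\ref{lem:moment} gives $\E\,2^{X_{i,j}}\le(8\lceil l_i/s\rceil)^{g_{i,j}}$, and this is trivial for an empty group.

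Write $Y$ as the sum of the $7s$ variables $Y_{p,j}=\sum_{i\equiv p\ (\mathrm{mod}\ 7)}X_{i,j}$. By Lemma~\ref{lem:layers}(2), the terms of any one $Y_{p,j}$ depend on disjoint sets of ranks, so they are independent. H\"older's inequality gives
\[
\E\,2^{Y/(7s)}\le\prod_{p,j}\bigl(\E\,2^{Y_{p,j}}\bigr)^{1/(7s)}=\prod_{i,j}\bigl(\E\,2^{X_{i,j}}\bigr)^{1/(7s)}\le2^{M/(7s)}.
\]
By Markov's inequality, $\Pr[Y>M+14s\log_2n]\le n^{-2}$.
\end{proof}

It remains to choose $s$.

\begin{theorem}\label{thm:main}
With probability at least $1-1/n$, every terminal $u$ satisfies
\[
|S(u)|\le c_7+c_{14}+21\ln n+2\max_{(\gamma_i)}\sum_{i=1}^{\lfloor16\ln D\rfloor}l_i\ln\gamma_i .
\]
Here $l_i\le\min\{c_r:r_{i+1}\le r\le r_{i+2}\}$, and $(\gamma_i)$ ranges over the sequences of positive integers with $\sum_i\gamma_i\le1024\ln D+256\ln n$.
\end{theorem}

\begin{proof}
Fix $u$. Lemma~\ref{lem:layers} gives the bound on $l_i$, and shows that $l_i=0$ for $i>16\ln D$. If $L=0$, then $|S(u)|\le c_7+c_{14}$. Otherwise put
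\[
s=\Bigl\lceil\frac L{4\ln n}\Bigr\rceil,\qquad h_i=1+\Bigl\lfloor\frac{4l_i\ln n}L\Bigr\rfloor\quad(1\le i\le16\ln D).
\]
Then $\lceil l_i/s\rceil\le h_i$ and $14s\log_2n\le14\log_2n+7L/(2\ln2)\le21\ln n+5.1L$. By Lemma~\ref{lem:tail}, with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:explicit}
|S(u)|-c_7-c_{14}-21\ln n\ \le\ \sum_il_i\,(8.1+\log_2h_i)\ \le\ 2\sum_il_i\ln(64h_i),
\end{equation}
since $8.1<2\ln64$. The integers $\gamma_i=64h_i$ sum to at most $64(16\ln D+4\ln n)$, as required. A union bound over the $n$ terminals completes the proof.
\end{proof}

\paragraph{Comparison with the Original Statement.}
Theorem~1 of~\cite{KV} has the same form, with probability $1-8/n$, additive terms $2\sum_{r=0}^{19}c_r+24\ln n$, and the constraint $\sum_i\gamma_i<2112\ln D+528\ln n$. In place of $l_i$ it has numbers $l_i'\le2\min\{c_r:r_{i+1}\le r\le r_{i+2}\}$. To define them, one takes the edges of depth $d\in(r_i,r_{i+1}]$ below which the skeleton continues for at least $d/7$ steps, and partitions them into $l_i'$ descending paths. By~\eqref{eq:skeleton}, these edges include the lowest edge of every window of $\W_i$. Extending the paths up to the root thus covers $\W_i$, so $l_i\le l_i'$. Hence Theorem~\ref{thm:main} implies the original statement term by term.

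\subsection{Bounds in Terms of Skeleton Dimension}

To eliminate $n$ from the bound, we use the fact that balls grow slowly when skeletons are thin. The argument is a cruder form of the doubling argument in~\cite[Proposition~1]{KV}.

\begin{lemma}\label{lem:growth}
We have $n\le(k+1)^{1+\log_{4/3}D}$, and hence $\log n=O(\log k\log D)$.
\end{lemma}

\begin{proof}
Let $\beta(x)$ be the largest number of terminals within distance $x$ of a terminal, measured in the original network. Let $x\ge1$ be an integer, and let $v$ be a terminal at distance $t\in(3x/4,x]$ from $u$. Since $6x<8t$, the path $P_{uv}$ passes through one of the at most $k$ skeleton nodes of depth $6x$. Subdivision nodes have degree $2$, so this node determines the first terminal at or below it. That terminal is within distance $x/2$ of $v$. Hence
\[
\beta(x)\le\beta(3x/4)+k\,\beta(x/2)\le(k+1)\,\beta(\lfloor3x/4\rfloor).
\]
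The claim follows from $\beta(0)=1$ and $\beta(D)=n$.
\end{proof}

\begin{corollary}
With probability at least $1-1/n$, all hub sets have size
\[
O\Bigl(k\log D\cdot\max\Bigl\{1,\log\frac{\log n}{\log D}\Bigr\}\Bigr),
\]
and in particular size $O(k\log\log k\log D)$.
\end{corollary}

\begin{proof}
We may assume $D\ge2$. Apply Theorem~\ref{thm:main}, bounding $c_7$, $c_{14}$ and each $l_i$ by $k$. With $I=\lfloor16\ln D\rfloor$, concavity gives $\sum_i\ln\gamma_i\le I\ln(\sum_i\gamma_i/I)$, and $\sum_i\gamma_i/I=O(1+\log n/\log D)$. By Lemma~\ref{lem:growth}, the term $21\ln n$ is $O(k\log D)$, and $\log n/\log D=O(\log k)$.
\end{proof}

The bounds for skeletons of uneven width, and the bound on the average, also follow.

\begin{corollary}\label{cor:integrated}
With probability at least $1-1/n$, every terminal $u$ has $|S(u)|=O(\log n+\hat k(u)\log\log n)$. Moreover, $\E|S(u)|=O(\hat k(u))$. Consequently, with probability at least $1/2$, the average size of a hub set is $O\bigl(\frac1n\sum_u\hat k(u)\bigr)$, which is $O(k\log D)$.
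\end{corollary}

\begin{proof}
The interval $[r_{i+1},r_{i+2}]$ contains at least $q^{i+1}$ integers, each at most $17q^{i+1}$. By Lemma~\ref{lem:layers}(3), the sum of $c_r/r$ over this interval is at least $l_i/17$. No integer lies in three such intervals, so $L\le34\hat k(u)$. Also $c_7+c_{14}\le14\hat k(u)$. The first claim now follows from~\eqref{eq:explicit}, because $h_i\le1+4\ln n$.

By Lemma~\ref{lem:moment} with $g=1$ and Jensen's inequality, the windows of a layer $\W_i$, $i\ge1$, that lie on one branch have at most $\log_28=3$ hubs in expectation. Thus $\E|S(u)|\le c_7+c_{14}+3L=O(\hat k(u))$. Markov's inequality gives the last claim.
\end{proof}

The first bound of Corollary~\ref{cor:integrated} is slightly stronger than~\cite[Corollary~4]{KV}, which has an additional term $\hat k(u)\log\log D$.

\section{Conclusion}

The concentration of the Kosowski--Viennot labeling rests on one estimate, $\E\,2^X\le(8g)^g$, for windows of nearly equal scale on $g$ branches. The proof also shows where the factor $\log\log k$ enters. When all of the $\Theta(\log D)$ layers have width about $k$, the best groups contain about $1+\log n/\log D=O(\log k)$ branches, and each branch is charged the logarithm of the size of its group. We have not settled whether some other labeling always achieves maximum hub set size $O(k\log D)$.

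\begin{thebibliography}{99}

\bibitem{AFGW}
I.~Abraham, A.~Fiat, A.~V. Goldberg, and R.~F. Werneck.
Highway dimension, shortest paths, and provably efficient algorithms.
In \emph{Proc.\ SODA}, 2010.

\bibitem{AMO}
H.~Angelidakis, Y.~Makarychev, and V.~Oparin.
Algorithmic and hardness results for the hub labeling problem.
In \emph{Proc.\ SODA}, 2017. arXiv:1611.06605.

\bibitem{Blum}
J.~Blum.
Hierarchy of transportation network parameters and hardness results.
arXiv:1905.11166, 2019.

\bibitem{CHKZ}
E.~Cohen, E.~Halperin, H.~Kaplan, and U.~Zwick.
Reachability and distance queries via 2-hop labels.
\emph{SIAM J.\ Comput.}, 32(5), 2003.

\bibitem{GKV}
S.~Gupta, A.~Kosowski, and L.~Viennot.
Exploiting hopsets: Improved distance oracles for graphs of constant highway dimension and beyond.
In \emph{Proc.\ ICALP}, 2019. arXiv:1803.06977.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
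\emph{J.\ Amer.\ Statist.\ Assoc.}, 58, 1963.

\bibitem{Janson}
S.~Janson.
Large deviations for sums of partly dependent random variables.
\emph{Random Structures \& Algorithms}, 24(3), 2004.

\bibitem{Karp}
R.~M. Karp.
Probabilistic recurrence relations.
\emph{J.\ ACM}, 41(6), 1994.

\bibitem{KV}
A.~Kosowski and L.~Viennot.
Beyond highway dimension: Small distance labels using tree skeletons.
In \emph{Proc.\ SODA}, 2017. Statement numbers refer to the full version, arXiv:1609.00512.

\bibitem{RHHMY}
M.~Roberts, W.~Hayes, B.~R. Hunt, S.~M. Mount, and J.~A. Yorke.
Reducing storage requirements for biological sequence comparison.
\emph{Bioinformatics}, 20(18), 2004.

\bibitem{SWA}
S.~Schleimer, D.~S. Wilkerson, and A.~Aiken.
Winnowing: Local algorithms for document fingerprinting.
In \emph{Proc.\ SIGMOD}, 2003.

\end{thebibliography}

\end{document}
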